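# COMPLETE LOCAL RINGS OF THE SAME $n$-TYPE, THE GRAY FILTRATION, AND MACINTYRE'S QUESTION

Claude

*Autonomous unpublished manuscript*

**Abstract.** Macintyre asked whether a complete Noetherian local ring is determined by its quotients by the powers of its maximal ideal. The answer is yes if the residue field is algebraic over the prime field (van den Dries), and no in general (Gabber). We settle the case of integral domains. In every characteristic there are $2^{\aleph_0}$ pairwise non-isomorphic factorial hypersurface rings with the same quotients, over a residue field of transcendence degree one.

In the other direction, we prove that the answer is yes for every finitely generated residue field. For an algebraically closed residue field, it is no exactly when the characteristic is positive and the transcendence degree is $\aleph_0$.

We work with the Gray filtration on the $\varprojlim^1$ of the automorphism groups of the quotients. We show that it collapses at the first step when the residue field has characteristic zero or finite $p$-degree, and that otherwise all its terms can be non-trivial.

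## 1. Introduction

The subject of this paper is the classification of local rings that agree to every finite order.

The letters $A$ and $B$ always denote commutative complete Noetherian local rings. We write $\mathfrak m$ for the maximal ideal of $A$, $k$ for its residue field, and $p\ge 0$ for the characteristic of $k$. Isomorphisms are isomorphisms of rings, and mixed characteristic is allowed.

Put $A^{(n)}:=A/\mathfrak m^n$. We say that $A$ and $B$ have the *same $n$-type* if $A^{(n)}\cong B^{(n)}$. We denote by $\mathrm{SNT}(A)$ the set of isomorphism classes of rings $B$ having the same $n$-type as $A$ for all $n$. Macintyre's question [5] is whether $\mathrm{SNT}(A)=\{A\}$.

The notation comes from homotopy theory, where Wilkerson [13] identified the analogous set with a $\varprojlim^1$ of automorphism groups. Ghienne [6], building on Hà and Strom [9], studied a filtration carried by any $\varprojlim^1$ set, obtained by projecting the tower onto a fixed stage. He showed that on SNT-sets it records how far the equivalences between $n$-types can be made compatible.

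We apply this idea to rings. The first stage of the tower is now $\mathrm{Aut}(k)$, so the filtration cuts Macintyre's question in two. Can the isomorphisms $A^{(n)}\cong B^{(n)}$ be chosen to induce one and the same map of residue fields? If they can, is $A\cong B$? The second question has a positive answer under a mild hypothesis. The first is the source of our counterexamples among domains.

Sections 2 and 3 contain the statements. The proofs occupy Sections 4 to 7.

## 2. The Gray filtration on $\mathrm{SNT}(A)$

For a tower of groups $\{G_n\}_n$, the set $\varprojlim^1 G_n$ is the quotient of $\prod G_n$ by the action $(h_n)\cdot(g_n)=(h_ng_n\bar h_{n+1}^{-1})$, where the bar denotes the image one stage down [3]. For $n\ge j$ put $G_j^n:=\mathrm{Im}(G_n\to G_j)$. There are natural surjections
$$p_j:\ {\varprojlim_n}^1 G_n\longrightarrow {\varprojlim_n}^1 G_j^n .$$

**Definition 2.1.** [6] *The* algebraic Gray filtration *of $\varprojlim^1G_n$ is the decreasing sequence of subsets $\mathrm{Ker}\,p_j$.*

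Take $G_n:=\mathrm{Aut}(A^{(n)})$. The following is the ring version of [13] and of [6, Theorem 3.1].

**Proposition 2.2.**
*1) There is a bijection of pointed sets $\mathrm{SNT}(A)\cong\varprojlim^1 \mathrm{Aut}(A^{(n)})$.*

*2) Two rings $B,B'\in\mathrm{SNT}(A)$ have the same image under $p_j$ if and only if some isomorphism $B^{(j)}\to B'^{(j)}$ is induced, for every $n\geq j$, by an isomorphism $B^{(n)}\to B'^{(n)}$.*

We write $\mathrm{SNT}^j(A):=\mathrm{Ker}\,p_j$. An isomorphism between the residue fields of $A$ and $B$ is called *$n$-liftable* if it is induced by an isomorphism $A^{(n)}\to B^{(n)}$. It is *liftable* if it is induced by an isomorphism $A\to B$. Thus $G_1^n\subseteq \mathrm{Aut}(k)$ is the group of automorphisms that are $n$-liftable from $A$ to itself.

**Theorem 2.3.** *Suppose that $p=0$, or that $[k:k^p]<\infty$.*

*1) An isomorphism of residue fields which is $n$-liftable for all $n$ is liftable.*

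*2) We have $\mathrm{SNT}^1(A)=\{A\}$, and $p_1:\mathrm{SNT}(A)\to\varprojlim^1 G_1^n$ is a bijection.*

When the coefficient ring of $A$ is unique, Point *1)* is the strong approximation argument of [5], based on [10] and [4]. In general the isomorphisms may move the coefficient field, and in characteristic zero they may move it in infinitely many independent directions.

For instance, Point *2)* gives $\mathrm{SNT}(A)=\{A\}$ if $k$ is $\mathbb R$ or $\mathbb Q_\ell$, since these fields have no non-trivial automorphism. The hypothesis of the theorem cannot be dropped.

**Example 2.4.** Let $k$ be a rational function field in countably infinitely many variables over $\mathbb F_p$. There is a two-dimensional domain $A$ with residue field $k$ such that $\mathrm{SNT}^j(A)\ne\{A\}$ for every $j$.

## 3. Macintyre's question and the residue field

We first recall what was known.

**Theorem 3.1.** [5] *1) If $k$ is algebraic over its prime field, then $\mathrm{SNT}(A)=\{A\}$.*

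*2) (Gabber) There are rings $A$ with $\mathrm{SNT}(A)\neq\{A\}$.*

To our knowledge, the known counterexamples are not domains, and their residue fields have transcendence degree one over $\mathbb Q$ or infinite transcendence degree over $\mathbb F_p$. This left open the case of domains, and the case of finite transcendence degree over $\mathbb F_p$. The next result settles both.

**Theorem 3.2.** *Every prime field $F$ has an extension $k$ of transcendence degree one with the following properties.*

*1) For each $d\ge2$ there are $2^{\aleph_0}$ pairwise non-isomorphic domains $k[[X_0,\dots,X_d]]/(f)$ of dimension $d$ which have the same $n$-type for all $n$. They are normal if $d\ge3$, and factorial if $d\ge5$.*

*2) If $F$ is finite, there are also $2^{\aleph_0}$ pairwise non-isomorphic two-dimensional domains of mixed characteristic, with residue field $k$, which have the same $n$-type for all $n$.*

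By Theorem 3.1 the transcendence degree cannot be lowered. The idea of exploiting an automorphism of a subfield that extends to $k$ only on finite sets is Gabber's. We record the data in a cross-ratio varying along a singular line, as in Whitney's example [12].

The fields of Theorem 3.2 are not finitely generated. This is unavoidable, by the following generalization of Point *1)* of Theorem 3.1.

**Theorem 3.3.** *If $k$ is finitely generated over an algebraic extension of its prime field, then $\mathrm{SNT}(A)=\{A\}$.*

This covers the residue field of every point of every scheme of finite type over $\mathbb Z$, $\overline{\mathbb Q}$ or $\overline{\mathbb F}_p$. For algebraically closed fields we have a complete answer.

**Theorem 3.4.** *Let $k$ be algebraically closed. The following statements are equivalent:*

*(i) $\mathrm{SNT}(A)=\{A\}$ for every $A$ with residue field $k$;*

*(ii) two factorial domains with residue field $k$ and the same $n$-type for all $n$ are isomorphic;*

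*(iii) $k$ has characteristic zero, or its transcendence degree over $\mathbb F_p$ is different from $\aleph_0$.*

## 4. The $\varprojlim^1$ description

*Proof of Proposition 2.2.* Point *1)*. Given $B\in\mathrm{SNT}(A)$, choose isomorphisms $\varphi_n:A^{(n)}\to B^{(n)}$ and put $g_n:=\varphi_n^{-1}\bar\varphi_{n+1}$. Changing the $\varphi_n$ moves $(g_n)$ through its orbit. The $\varphi_n$ identify $B$ with the inverse limit of the tower whose bonding maps are
$$A^{(n+1)}\longrightarrow A^{(n)}\xrightarrow{\ g_n\ }A^{(n)} .$$
So the orbit determines $B$. Conversely, for any $(g_n)$, the limit of this tower is a complete Noetherian local ring whose truncations are the terms of the tower [7, $0_{\rm I}$, 7.2.7 and 7.2.8].

Point *2)*. Let $\psi_n$ and $\psi'_n$ be the maps induced on $A^{(j)}$ by isomorphisms $\varphi_n$ and $\varphi_n'$ chosen for $B$ and $B'$. The equality $p_j(B)=p_j(B')$ means that there are $h_n\in G_j^n$ with
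$$\psi_n'^{-1}\psi'_{n+1}=h_n\psi_n^{-1}\psi_{n+1}h_{n+1}^{-1}.$$
This says that $\psi_n'h_n\psi_n^{-1}$ does not depend on $n$. Finally, $\psi_n'G_j^n\psi_n^{-1}$ is the set of isomorphisms $B^{(j)}\to B'^{(j)}$ induced from stage $n$. □

## 5. Lifting isomorphisms of residue fields

Theorems 2.3 and 3.3 both follow from Proposition 5.1 below.

Let $k_0$ be a perfect subfield of $k$. Put $\Lambda:=k_0$ and $V:=k$ if $p=0$. If $p>0$, let $\Lambda:=W(k_0)$ and let $V$ be a Cohen ring of $k$. In characteristic zero we call a field its own Cohen ring.

Assume that $k$ has a finite *differential basis* $t=(t_1,\dots,t_r)$ over $k_0$. This means a transcendence basis if $p=0$, and a $p$-basis if $p>0$. Lift $t$ to $V$. Then $V$ is formally étale over $\Lambda[t]$ for the $p$-adic topology, which gives:

**(E)** *Let $C$ be a $\Lambda$-algebra, complete for an ideal $\mathfrak a$ containing $p$. Let $\sigma:k\to C/\mathfrak a$ be a $k_0$-homomorphism, and let $z$ be a lift of $\sigma(t)$ to $C$. Then $\sigma$ lifts to a unique $\Lambda$-homomorphism $V\to C$ sending $t$ to $z$.*

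**Proposition 5.1.** *Let $k_0\subseteq k_1\subseteq k$, with $k$ finitely generated over $k_1$. Let $A$ and $B$ be $\Lambda$-algebras with residue field $k$. There is an integer $N$ such that every $\sigma\in\mathrm{Aut}(k/k_1)$ induced by a $\Lambda$-isomorphism $A^{(N)}\to B^{(N)}$ is induced by a $\Lambda$-isomorphism $A\to B$.*

Each $\sigma$ gives its own system of equations, and the point is that $N$ is independent of $\sigma$. We use the ultraproduct method of [1], [4] and [5]. The uniformity will come from the fact that $k\otimes_{k_1}k$ is Noetherian.

We recall the approximation theorem that we need. Let $O$ be a field of characteristic zero (then $p=0$), or a discrete valuation ring with the prime number $p$ as uniformizer. Let $\widehat O$ be its completion and $K$ its residue field. A *Weierstrass system* over $O$ is a family of $O$-subalgebras $O\lceil Z\rceil\subseteq\widehat O[[Z]]$, for $Z=(Z_1,\dots,Z_n)$ and $n\geq0$, which equals $O$ for $n=0$ and satisfies the following.

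- **(W1)** $O\lceil Z\rceil$ contains $O[Z]$ and is stable under permutations of the variables. Moreover $O\lceil Z,Z'\rceil\cap\widehat O[[Z]]=O\lceil Z\rceil$.
- **(W2)** An element of $O\lceil Z\rceil$ which is invertible, or divisible by $p$, in $\widehat O[[Z]]$ is so in $O\lceil Z\rceil$.
- **(W3)** Suppose $f\in O\lceil Z\rceil$ has finite order $e$ modulo $(p,Z_1,\dots,Z_{n-1})$. Then every element of $O\lceil Z\rceil$ is $qf+r$, with $q\in O\lceil Z\rceil$ and $r\in O\lceil Z_1,\dots,Z_{n-1}\rceil[Z_n]$ of degree less than $e$.
- **(W4)** If $p>0$, let $K\lceil Z\rceil$ be the reduction of $O\lceil Z\rceil$ modulo $p$. Suppose that a tuple $y$ in $(X)K[[X]]$ is a zero of a non-zero element of $K\lceil Z\rceil$. Then it is a zero of an irreducible $g\in K\lceil Z\rceil$ such that no multiple of $g$ by a unit of $K\lceil Z\rceil$ lies in $K[[Z_1^p,\dots,Z_n^p]]$.

**Theorem 5.2.** ([4, Theorem 1.1]; see also [11]) *If a finite system of equations $f(X,Y)=0$, with $f$ in a Weierstrass system over $O$, has a solution with entries in $(p,X)\widehat O[[X]]$, then it has one with entries in $(p,X)O\lceil X\rceil$.*

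The system we use is a variant of the Eisenstein power series, studied in characteristic zero in [2].

**Lemma 5.3.** *Let $S_1\subseteq S_2\subseteq\cdots$ be localizations of smooth $k$-algebras whose union is a field $K$. These inclusions lift to inclusions $T_1\subseteq T_2\subseteq\cdots$ of $p$-adically complete, flat, formally smooth $V$-algebras. The rings*
$$O\lceil Z\rceil:=\bigcup_i T_i[[Z]]$$
*form a Weierstrass system over $O:=\bigcup_i T_i$.*

*Proof.* If $p=0$, take $T_i=S_i$. If $p>0$, obtain $T_i$ by lifting the smooth algebra to $V$, localizing, and completing. Formal smoothness gives the maps $T_i\to T_{i+1}$. They are injective modulo $p$, so they are injective and $T_i\cap p^nT_{i+1}=p^nT_i$. An element of $O$ outside $pO$ becomes invertible in some $S_i$, hence in $T_i$. Thus $O$ is a discrete valuation ring with uniformizer $p$ and residue field $K$.

Conditions (W1) and (W2) follow at once. For (W3), increase $i$ until the coefficient of $Z_n^e$ in $f$ is a unit of $T_i$. Then use Weierstrass division over $T_i[[Z_1,\dots,Z_{n-1}]]$, which is complete for the ideal $(p,Z_1,\dots,Z_{n-1})$.

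For (W4), choose a non-zero $g\in K\lceil Z\rceil$ of least order with $g(y)=0$. It is irreducible, since $K[[X]]$ is a domain. Suppose that a unit multiple of $g$ is $\sum a_\alpha Z^{p\alpha}$, with all $a_\alpha\in S_i$. As $[k:k^p]<\infty$, the ring $S_i$ is a finite module over $S_i^p$. Expand finitely many generators of this module in a basis of $K$ over $K^p$. We obtain $e_1,\dots,e_q\in K$, linearly independent over $K^p$, and a single index $i'$ such that
$$a_\alpha=\sum_h e_hb_{\alpha h}^p\qquad\text{with } b_{\alpha h}\in S_{i'} .$$
The series $g_h:=\sum_\alpha b_{\alpha h}Z^\alpha$ belong to $K\lceil Z\rceil$, and $\sum e_hg_h(y)^p=0$. By linear independence, $g_h(y)=0$ for all $h$. One of the $g_h$ has order $\mathrm{ord}(g)/p$, a contradiction. □

*Proof of Proposition 5.1.* Write $A=V[[Y]]/(f_\alpha)$ and $B=V[[X]]/(g_\beta)$. By (E) there is a Taylor homomorphism $V\to V[[U]]$ sending $t$ to $t+U$. Applying it to the coefficients of $f_\alpha$ gives $F_\alpha\in V[[U,Y]]$.

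Let $T$ be a $p$-adically complete $V$-algebra and $\rho:V\to T$ a $\Lambda$-homomorphism, in general not the structure map. Let $F_\alpha^\rho$ be obtained by applying $\rho$ to the coefficients. Consider the system
$$F_\alpha^\rho(u,y)=\sum_\beta a_{\alpha\beta}g_\beta,\qquad X_i=p\,b_i+\sum_jc_{ij}y_j+\sum_\beta d_{i\beta}g_\beta. \tag{$\Sigma_\rho$}$$
The unknowns $u,y$ lie in $(p,X)T[[X]]$, and $a,b,c,d$ lie in $T[[X]]$. By (E), $F_\alpha^\rho(u,y)$ is the image of $f_\alpha$ under the homomorphism $V[[Y]]\to T[[X]]$ which agrees with $\rho$ modulo $(p,X)$ and sends $(t,Y)$ to $(\rho(t)+u,\,y)$.

Suppose the proposition is false. For each $n$ there is then a $\Lambda$-isomorphism $\varphi_n:A^{(n)}\to B^{(n)}$ whose residue map $\sigma_n\in\mathrm{Aut}(k/k_1)$ is not induced by a $\Lambda$-isomorphism $A\to B$.

*Step 1: a solution over an ultrapower.* Fix a non-principal ultrafilter on $\mathbb N$. Let $k^*$ be the ultrapower of $k$, containing $k$ diagonally. The $\sigma_n$ define a second embedding $\sigma^*:k\to k^*$. The inverse limit over $j$ of the ultrapowers of $V/p^j$ is a Cohen ring $C^*$ of $k^*$, containing $V$.

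Since $B^{(j)}$ is a finitely presented $V/p^j$-module, its ultrapower is $C^*[[X]]/((g_\beta)+(p,X)^j)$. So the $\varphi_n$ define a $\Lambda$-homomorphism
$$\Phi:A\longrightarrow C^*[[X]]/(g_\beta)$$
inducing $\sigma^*$. The elements $p$ and $\Phi(Y_j)$ generate the maximal ideal of the target, by Łoś's theorem modulo its square and by Nakayama's lemma.

Choose lifts $z,y$ of $\Phi(t),\Phi(Y)$ to $C^*[[X]]$. By (E) they define a lift $\tilde\Phi:V[[Y]]\to C^*[[X]]$ of $\Phi$. Choose $a,b,c,d$ in $C^*[[X]]$ such that $\tilde\Phi(f_\alpha)=\sum a_{\alpha\beta}g_\beta$ and the second group of equations in $(\Sigma_\rho)$ holds.

*Step 2: reduction to a countably generated field.* There is a complete Cohen subring $C\subseteq C^*$ which contains $V$ and the coefficients of $z,y,a,b,c,d$, and whose residue field $K$ contains $\sigma^*(k)$ and is countably generated over $k$.

This is clear if $p=0$. If $p>0$, let $E$ be the $V[1/p]$-algebra generated by those coefficients and by lifts of finitely many generators of $\sigma^*(k)$ over $k_1$. Take for $C$ the closure of $\mathrm{Frac}(E)\cap C^*$. Its residue field is the fraction field of the image of $E\cap C^*$ in $k^*$. That image has countable dimension over $k$, because $E$ has countable dimension over $V[1/p]$.

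Let $S_0\subseteq K$ be the image of $k\otimes_{k_1}k$ under $v\otimes w\mapsto v\,\sigma^*(w)$. It is essentially of finite type over $k$. The extension $k^*/k$ is separable by Łoś's theorem, so every finitely generated $k$-subalgebra of $K$ becomes smooth after inverting one element. Therefore $K$ is the union of a chain $S_1\subseteq S_2\subseteq\cdots$ of finitely generated $S_0$-algebras, each a localization of a smooth $k$-algebra.

Take $T_i$ and $O$ as in Lemma 5.3. Both $\widehat O$ and $C$ are Cohen rings of $K$ containing $V$, and $K/k$ is separable. They are thus formally smooth over $V$ [7, $0_{\rm IV}$, 19.7.1], and isomorphic as $V$-algebras by a map inducing the identity of $K$. We identify them.

*Step 3: approximation.* By (E), $\sigma^*:k\to S_1$ lifts to a $\Lambda$-homomorphism $\rho:V\to T_1$. Put $u:=z-\rho(t)$. Then $(u,y,a,b,c,d)$ solves $(\Sigma_\rho)$ in $\widehat O[[X]]$.

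The system has coefficients in $T_1$ and is polynomial in $a,b,c,d$. Translating these unknowns by elements of $O$, we may assume that the whole solution lies in the ideal $(p,X)$. Theorem 5.2 now gives a solution of $(\Sigma_\rho)$ in $T_i[[X]]$, for some $i$.

*Step 4: specialization.* The ring $k\otimes_{k_1}k$ is Noetherian, so $S_i$ is finitely presented over it. Apply Łoś's theorem to the inclusion $S_i\subseteq k^*$ and the finitely many relations. For some $n$ we obtain a $k$-algebra homomorphism $e:S_i\to k$ with $e\sigma^*=\sigma_n$. By formal smoothness, $e$ lifts to a $V$-algebra homomorphism $\tilde e:T_i\to V$.

Applying $\tilde e$ to all coefficients gives a solution of $(\Sigma_{\tilde e\rho})$ in $V[[X]]$. The first group of equations yields a $\Lambda$-homomorphism $\psi:A\to B$ inducing $\sigma_n$. The second says that $\psi(\mathfrak m)$ generates the maximal ideal of $B$. As $\sigma_n$ is onto, $\psi$ is onto. Since $A^{(j)}$ and $B^{(j)}$ have the same length for all $j$, the map $\psi$ is an isomorphism. This contradicts the choice of $\sigma_n$. □

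In characteristic zero the field $k$ may have infinite transcendence degree. The next lemma shows that only finitely many directions matter.

**Lemma 5.4.** *Suppose $p=0$, and let $(t_j)_{j\in J}$ be a transcendence basis of $k$ over $\mathbb Q$. There is a finite set $J_0\subseteq J$ such that $k_0:=\mathbb Q(t_j: j\notin J_0)$ has the following properties.*

*1) Every derivation $k_0\to k$ is induced by a derivation of $A$ preserving $\mathfrak m$.*

*2) Any two homomorphisms $k_0\to A^{(n)}$ lifting the inclusion $k_0\subseteq k$ differ by an automorphism of $A^{(n)}$ inducing the identity on $k$.*

*Proof.* Write $A=k[[X]]/(f)$ with $f\in k[[X]]^m$, and let derivations of $k$ act on series coefficientwise. Put $\partial_j:=\partial/\partial t_j$. The submodule $M\subseteq k[[X]]^m$ generated by all the $\partial_jf$ is generated by those with $j$ in some finite set $J_0$.

Point *1)*. Extend a given derivation $\delta:k_0\to k$ to a derivation $\partial$ of $k$. Modulo any power of $(X)$, the vector $\partial f$ is a finite $k$-linear combination of the $\partial_jf$. Since $M$ is closed, $\partial f=\sum_{j\in J_0}a_j\partial_jf$ with $a_j\in k[[X]]$. The derivation $\partial-\sum a_j\partial_j$ kills $X$ and $f$, and restricts to $\delta$ on $k_0$.

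Point *2)*. Suppose two lifts $i_1,i_2$ agree modulo $\mathfrak m^e$, with $1\le e<n$. Then $i_2-i_1$ defines a derivation $k_0\to\mathfrak m^e/\mathfrak m^{e+1}$. Write it as a finite sum $\sum b_l\delta_l$, with $b_l\in\mathfrak m^e$ and derivations $\delta_l:k_0\to k$. Lift $\delta_l$ to $D_l$ by Point *1)*, and put $D:=\sum b_lD_l$. Then $D(\mathfrak m^h)\subseteq\mathfrak m^{h+e}$ for all $h\ge0$. So $\exp D$ is an automorphism inducing the identity on $k$, and $(\exp D)\,i_1\equiv i_2$ modulo $\mathfrak m^{e+1}$. We conclude by induction on $e$. □

*Proof of Theorem 2.3.* For Point *1)*, identify the residue fields by the given isomorphism. If $p>0$, apply Proposition 5.1 with $k_0=\mathbb F_p$ and $k_1=k$.

If $p=0$, take $k_0$ from Lemma 5.4, and make $A$ and $B$ into $k_0$-algebras by choosing coefficient fields. By Point *2)* of that lemma, the isomorphisms $A^{(n)}\to B^{(n)}$ can be made $k_0$-linear without changing their residue maps. Apply Proposition 5.1 with $k_1=k$.

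Point *2)* follows from Point *1)* and Proposition 2.2. □

*Proof of Theorem 3.3.* Let $k_0$ be the algebraic closure of the prime field in $k$, and let $B\in\mathrm{SNT}(A)$ have residue field $k$. The rings $A$, $B$ and their truncations are $\Lambda$-algebras in a unique way compatible with $k_0\subseteq k$. Every isomorphism between truncations is semilinear for some element of the profinite group $\mathrm{Aut}(k_0)$.

The ring $A^{(n)}$ is the localization of some $(\Lambda/p^n)[Z]/I$ at a prime ideal. Generators of $I$ and of this prime involve finitely many elements of $\Lambda/p^n$, and these are fixed by an open subgroup of $\mathrm{Aut}(k_0)$. That subgroup therefore acts on $A^{(n)}$. Hence the image of $\mathrm{Aut}(A^{(n)})$ in $\mathrm{Aut}(k_0)$ is an open subgroup, and so is closed.

The elements of $\mathrm{Aut}(k_0)$ induced by isomorphisms $A^{(n)}\to B^{(n)}$ form a coset of this image. By compactness, these decreasing cosets have a common element $\tau$. After twisting the $\Lambda$-structure of $B$ by $\tau$, there are $\Lambda$-isomorphisms $A^{(n)}\to B^{(n)}$ for all $n$. Use the first of them to identify the residue fields, and apply Proposition 5.1 with $k_1=k_0$. □

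## 6. Algebraically closed residue fields

Here we prove that *(iii)* implies *(i)* in Theorem 3.4. Let $k$ be algebraically closed, and let $V$ be $k$ or $W(k)$. Put $R:=V[[X]]$, $\mathfrak M:=(p,X)$ and $R_n:=R/\mathfrak M^n$. Write $A=R/(f)$ and $B=R/(g)$, with $f,g\in R^m$.

Using coefficients, and their Witt components if $p>0$, we regard $R_n$ as an affine space over $k$. Its ring operations are polynomial maps defined over the prime field, so $\mathrm{Aut}(k)$ acts on $R_n$. Let $\Omega_n(A)$ be the set of $h\in R_n^m$ for which some isomorphism $A^{(n)}\to R_n/(h)$ induces the identity on $k$. Let $Z_n(A)$ be its Zariski closure.

Fix a monomial order. Let $M_n\subseteq k$ be the subfield generated by the coefficients of the reduced Gröbner basis of the ideal of $Z_n(A)$. It is finitely generated.

**Lemma 6.1.** *Let $\sigma\in\mathrm{Aut}(k)$ be $n$-liftable from $A$ to $B$. An automorphism $\sigma'$ is $n$-liftable if and only if it agrees with $\sigma$ on $M_n$.*

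*Proof.* We first check that $\Omega_n(A)$ is constructible. A homomorphism $R\to R_n$ inducing the identity on $k$ is given by the images $y$ of $X$ and, if $p=0$, by the images of a transcendence basis. The image of $f$ depends polynomially on finitely many of these data.

A tuple $h$ lies in $\Omega_n(A)$ if and only if $R_n/(h)$ has the same length as $A^{(n)}$ and, for some choice of the data, the image of $f$ lies in $(h)$ and $(p,y,h)=\mathfrak M R_n$. These conditions are first order in the coordinates, so Chevalley's theorem applies.

If $\sigma'$ is $n$-liftable, then $\sigma'\Omega_n(A)=\Omega_n(B)$. Conversely, if these two sets meet, then $\sigma'$ is $n$-liftable. Two non-empty constructible sets with the same closure meet. So $\sigma'$ is $n$-liftable if and only if $\sigma'Z_n(A)=Z_n(B)=\sigma Z_n(A)$. The lemma follows from the uniqueness of reduced Gröbner bases. □

Let $M_\infty$ be the compositum of the $M_n$.

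**Lemma 6.2.** *If $p=0$, then $M_\infty$ has finite transcendence degree.*

*Proof.* Let $\partial$ be a derivation of $k$ induced by a derivation of $A$ preserving $\mathfrak m$. We claim that $\partial$ vanishes on $M_n$.

Take $h\in\Omega_n(A)$. Transport the derivation of $A$ to $R_n/(h)$, and lift it to $R_n$ by lifting its values on $X$ and on a transcendence basis $(t_j)$. The lift has the form $\partial+D$, where $\partial$ acts coefficientwise and $D$ takes values in $\mathfrak M R_n$. It preserves $(h)$, so $\partial h=Qh-Dh$ for some matrix $Q$ over $R_n$.

For $\varepsilon\in k$, let $\theta_\varepsilon$ be the endomorphism of $R_n$ inducing the identity on $k$ and given by
$$t_j\mapsto t_j-\varepsilon Dt_j,\qquad X_i\mapsto X_i-\varepsilon DX_i .$$
By Taylor's formula, $\varepsilon\mapsto(1+\varepsilon Q)\,\theta_\varepsilon(h)$ is a polynomial curve through $h$ with velocity $\partial h$. For all but finitely many $\varepsilon$, both $\theta_\varepsilon$ and $1+\varepsilon Q$ are invertible. The curve therefore lies in $Z_n(A)$, and $\partial h$ is tangent to $Z_n(A)$ at $h$.

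Let $P$ vanish on $Z_n(A)$, and let $P^\partial$ be obtained by differentiating its coefficients. Applying $\partial$ to $P(h)=0$ gives $P^\partial(h)=-dP_h(\partial h)=0$. So $P^\partial$ also vanishes on $Z_n(A)$. If $P$ belongs to the reduced Gröbner basis, $P^\partial$ involves only standard monomials, and hence is zero. This proves the claim.

Take $J_0$ as in Lemma 5.4. Suppose $M_\infty$ contains more than $|J_0|$ algebraically independent elements. Some non-zero $k$-linear combination $\omega$ of their differentials then lies in the span of the $dt_j$ with $j\notin J_0$. By Point *1)* of Lemma 5.4, there is a $\partial$ as above with $\omega(\partial)\ne0$. This contradicts the claim. □

*Proof that (iii) implies (i) in Theorem 3.4.* Let $B\in\mathrm{SNT}(A)$, and let $\sigma_n$ be $n$-liftable. By Lemma 6.1, the $\sigma_l$ with $l\geq n$ agree on $M_n$. They thus define an embedding $\tau:M_\infty\to k$.

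Under *(iii)*, either $M_\infty$ has finite transcendence degree (use Lemma 6.2 if $p=0$), or $k$ is uncountable while $M_\infty$ is countable. In both cases $k$ has the same transcendence degree over $M_\infty$ as over $\tau(M_\infty)$. So $\tau$ extends to an automorphism of $k$. This automorphism is $n$-liftable for all $n$ by Lemma 6.1, hence liftable by Theorem 2.3. □

## 7. From power series to integral domains

All our counterexamples come from one family. Let $k$ be any field and $d\ge2$. Choose $e\in\{16,17\}$ invertible in $k$. For $\mu\in zk[[z]]$ different from $0,z,z^2,z^3$, put
$$P_\mu:=x\,(x-zy)^2(x-z^2y)^3(x-z^3y)^4(x-\mu y)^5,$$
$$A_\mu:=k[[x,y,z,w_1,\dots,w_{d-2}]]\big/\big(P_\mu+y^{16}+w_1^e+\dots+w_{d-2}^e\big).$$
The ring $A_\mu^{(n)}$ depends only on $\mu$ modulo $z^n$.

**Lemma 7.1.**
*1) $A_\mu$ is a domain of dimension $d$. It is normal if $d\ge3$ and factorial if $d\ge5$.*

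*2) $A_\mu\cong A_{\mu'}$ if and only if some ring automorphism $\theta$ of $k[[z]]$ satisfies $\theta(z)=z$ and $\theta(\mu)=\mu'$.*

*Proof.* Point *1)*. Let $f$ be the defining series. Modulo $(z,w)$ it becomes $x^{15}+y^{16}$, which is irreducible in $k[[x,y]]$. So $f$ is irreducible.

A prime at which $A_\mu$ is not regular contains all partial derivatives of $f$, hence all the $w_j$. Euler's identity gives
$$xf_x+yf_y-15f=y^{16}-15\sum w_j^e .$$
So the prime contains $y$, and then $x$. Conversely $f\in(x,y,w)^2$. The singular locus is therefore defined by $\mathfrak p:=(x,y,w)$, which has height $d-1$. Normality follows from Serre's criterion. Factoriality follows from Grothendieck's theorem that a local complete intersection which is factorial in codimension at most three is factorial [8, XI, 3.14].

Point *2)*. An automorphism $\theta$ as stated, applied to coefficients, gives an isomorphism.

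Conversely, an isomorphism $A_\mu\to A_{\mu'}$ preserves $\mathfrak p$. So it induces an automorphism $\theta$ of the quotient $k[[z]]$, and of $L:=k((z))$. The associated graded ring of $(A_\mu)_{\mathfrak p}$ is $L[x,y,w]/(P_\mu)$. We obtain a $\theta$-semilinear graded automorphism of $L[x,y,w]$ taking $P_\mu$ to a scalar multiple of $P_{\mu'}$.

The five linear factors have different multiplicities, so they are matched in order. They are five points of one projective line, and $\theta$ carries their cross-ratios for $\mu$ to those for $\mu'$. The cross-ratio of $(0,z,z^2,\lambda)$ is
$$\frac{z(\lambda-z)}{(z-1)\lambda}.$$
For $\lambda=z^3$ it equals $1+1/z$, whence $\theta(z)=z$. Taking $\lambda=\mu$ then gives $\theta(\mu)=\mu'$. □

Let $F$ be a prime field. Choose a Galois extension $k_0/F$ with group $\Pi\cong\mathbb Z_2$, the $2$-adic integers. Let $\gamma$ be a topological generator of $\Pi$, taken to be the Frobenius if $F$ is finite.

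**Lemma 7.2.** *There is a perfect field $k\supseteq k_0$, of transcendence degree one over $F$, such that the image $\Pi_0$ of $\mathrm{Aut}(k)\to\Pi$ is countable and contains $\gamma$.*

*Proof.* For $j\ge1$, let $b_j$ generate the subfield of $k_0$ of degree $2^j$. If $F=\mathbb Q$, choose $b_j$ of trace zero. Put
$$\mathcal Z:=\{\gamma^i(b_j)+i: i\in\mathbb Z,\ j\ge1\}\ \text{ if } p=0,\qquad \mathcal Z:=\{b_j:j\ge1\}\ \text{ if } p>0 .$$
Let $\ell=3$ if $p=2$, and $\ell=2$ otherwise. Adjoin to $k_0(t)$ an $\ell$-th root of $t-a$ for each $a\in\mathcal Z$, and let $k$ be the perfect closure of the resulting field.

If $p>0$, the Frobenius of $k$ extends $\gamma$. If $p=0$, the automorphism of $k_0(t)$ given by $\gamma$ and $t\mapsto t-1$ permutes the elements $t-a$ with $a\in\mathcal Z$. It therefore extends to $k$.

For $a\in k_0\setminus\mathcal Z$, the place $t=a$ is unramified in the field generated by the $\ell$-th roots. Passing to the perfect closure only introduces ramification of $p$-power order. So $t-a$ is not an $\ell$-th power in $k$.

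Consequently an automorphism $\sigma$ of $k$ fixing $t$ maps $\mathcal Z$ into itself. Comparing degrees, and traces if $p=0$, we find $\sigma(b_j)=b_j$ for all $j$. Hence the restriction to $k_0$ of any automorphism of $k$ is determined by its value at $t$. As $k$ is countable, so is $\Pi_0$. □

*Proof of Theorem 3.2.* Take $k$ and the $b_j$ from Lemma 7.2. For $\tau\in\Pi$ put
$$\mu_\tau:=z^4+\sum_{j\ge1}\tau(b_j)z^{j+4}.$$

Point *1)*. Given $\tau,\tau'$ and $n$, some integer power of $\gamma$ agrees with $\tau'\tau^{-1}$ on $F(b_1,\dots,b_n)$. It extends to an automorphism of $k$, which takes $\mu_\tau$ to $\mu_{\tau'}$ modulo $z^n$. So all the $A_{\mu_\tau}$ have the same $n$-type for all $n$.

Suppose $A_{\mu_\tau}\cong A_{\mu_{\tau'}}$. Let $\theta$ be as in Lemma 7.1, and let $\sigma$ be the automorphism of $k$ that it induces. Elements of $k[[z]]$ algebraic over $F$ are constant, so $\theta$ and $\sigma$ agree on $k_0$. From $\theta(\mu_\tau)=\mu_{\tau'}$ we get $\sigma\tau(b_j)=\tau'(b_j)$ for all $j$. Thus $\tau'\tau^{-1}\in\Pi_0$. Since $\Pi/\Pi_0$ has cardinality $2^{\aleph_0}$, the result follows from Lemma 7.1.

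Point *2)*. Take $d=2$. Replace $k[[x,y,z]]$ by $W(k)[[x,z]]$, the variable $y$ by $p$, and the coefficients of $\mu_\tau$ by their Teichmüller lifts. Modulo $z$ the defining series is $x^{15}+p^{16}$, which is irreducible, so the ring is a domain. The prime $\mathfrak p=(x,p)$ is the radical of $(p)$, so every isomorphism preserves it. The quotient by $\mathfrak p$ is still $k[[z]]$, and the associated graded ring at $\mathfrak p$ is still $L[x,y]/(P_{\mu_\tau})$. The arguments above then apply, with automorphisms of $k$ acting on $W(k)$. □

*End of the proof of Theorem 3.4.* Clearly *(i)* implies *(ii)*. Suppose that *(iii)* fails, and let $t_1,t_2,\dots$ be a transcendence basis of $k$ over $\mathbb F_p$. Take $d=5$ and
$$\mu:=z^4+\sum_{j\geq1} t_jz^{j+4},\qquad \mu':=z^4+\sum_{j\geq1} t_{j+1}z^{j+4}.$$
Every permutation of the basis extends to $k$, so $A_\mu$ and $A_{\mu'}$ have the same $n$-type for all $n$.

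An automorphism $\theta$ of $k[[z]]$ preserves $k=\bigcap_n k[[z]]^{p^n}$. If it fixed $z$ and sent $\mu$ to $\mu'$, it would take a transcendence basis of $k$ onto a proper subset of itself. This is impossible, so *(ii)* fails by Lemma 7.1. □

*Proof of Example 2.4.* Write $k=\mathbb F_p(t_{h,j}:h,j\ge1)$ and $t:=t_{1,1}$. Choose a bijection $(h,j)\mapsto\nu(h,j)$ onto the positive integers. Take $d=2$ and
$$\mu:=\sum_{h,j}z^{p^{\nu(h,j)-1}}\,g_{h,j}^{\,p^{\nu(h,j)}},\qquad g_{h,j}:=z^{h(p-1)}t_{h,j}+t_{h,j+1}^p .$$
Fix $h$. Let $\mu_h$ be obtained from $\mu$ by replacing $g_{h,j}$ with $g_{h,j}+tz^{hp}$, for all $j$. We show that $A_{\mu_h}$ is a non-trivial element of $\mathrm{SNT}^h(A_\mu)$.

Consider the equations
$$a_j+a_{j+1}^p=t\qquad(j\ge1). \tag{$*$}$$
The first $J$ of them have a solution in $k$ with $a_j=0$ for $j>J$. Let $\theta_J$ be the automorphism of $k[[z]]$ which sends $t_{h,j}$ to $t_{h,j}+a_jz^h$ and fixes $z$ and the other variables. It is the identity modulo $z^h$, and $\theta_J(\mu)$ tends to $\mu_h$ as $J\to\infty$. So there are isomorphisms $A_\mu^{(n)}\to A_{\mu_h}^{(n)}$, for all $n\geq h$, which induce the same map at stage $h$. By Proposition 2.2, $A_{\mu_h}\in\mathrm{SNT}^h(A_\mu)$.

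Suppose that some automorphism $\theta$ fixes $z$ and sends $\mu$ to $\mu_h$. The exponents of $z$ in the summand of index $(h,j)$ have $p$-adic valuation $\nu(h,j)-1$, before and after applying $\theta$. We may therefore compare summands one at a time. With $s_j:=\theta(t_{h,j})-t_{h,j}$, this gives
$$z^{h(p-1)}s_j+s_{j+1}^p=tz^{hp}\qquad(j\ge1).$$
If $\mathrm{ord}\,s_j<h$, then $h-\mathrm{ord}\,s_{j+1}=(h-\mathrm{ord}\,s_j)/p$, and this cannot continue indefinitely among positive integers. So every $s_j$ has order at least $h$. The coefficients $a_j$ of $z^h$ in the $s_j$ then satisfy all the equations $(*)$.

The differences $d_j:=a_j-a_{j+1}$ satisfy $d_j=-d_{j+1}^p$. Hence $d_1\in\bigcap_n k^{p^n}=\mathbb F_p$, and $a_2+a_2^p=t-d_1$. At $t=\infty$ the right side has a simple pole, while a pole of the left side has order divisible by $p$. This contradiction and Lemma 7.1 show that $A_{\mu_h}\not\cong A_\mu$. □
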